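\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\teff}{\tan\beta_{\rm eff}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Closed-form super-conservative exclusions of\\[3pt]
supersymmetry from muon $g-2$}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a closed-form lower bound on the $\tan\beta$-enhanced one-loop
supersymmetric contribution to the muon anomalous magnetic moment. The bound
is exact in its treatment of chargino and neutralino mixing. It holds for
every higgsino mass above a chosen value and for all smuon masses in a chosen
interval, and it requires neither gaugino mass unification nor $|\mu|>M_2$.
In five of six examples it lies within about 15\% of the best possible value.
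Allowing five standard deviations between the final Fermilab result and the
standard model, we enlarge the region excluded by Martin and Wells and extend
it to light higgsinos, heavy binos and compressed spectra. We also comment on
CP violation and on collider searches.
\end{abstract}

\baselineskip=16pt

The magnetic moment of the muon differs from its Dirac value by the fraction
$a_\mu=(g-2)/2$. As in ref.~\cite{MW2}, we quote it through
\begin{equation}
\delta_\mu\equiv 10^{10}a_\mu-11659000 .
\end{equation}
With the Fermilab experiment complete, the world average is~\cite{FNAL}
\begin{equation}
\delta_\mu^{\rm exp}=207.15\pm1.45 .
\end{equation}
The Standard Model (SM) prediction is $203.3\pm6.2$ in the 2025 White
Paper~\cite{WP25}, and $205.2\pm3.6$ if the hadronic vacuum polarization is
taken from the hybrid lattice and data-driven calculation of ref.~\cite{BMW}.
Therefore
\begin{equation}
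\delta_\mu^{\rm exp}-\delta_\mu^{\rm SM}=
\begin{cases}
3.8\pm6.3 & \text{(White Paper)};\\
1.95\pm3.88 & \text{(hybrid)}.
\end{cases}
\end{equation}
Allowing five standard deviations confines the supersymmetric contribution to
\begin{equation}
\begin{aligned}
-27.7&<\delta_\mu^{\rm susy}<35.3 &&\text{(White Paper)};\\
-17.5&<\delta_\mu^{\rm susy}<21.4 &&\text{(hybrid)}.
\end{aligned}
\label{window}
\end{equation}
The first range contains the second and is the more cautious choice. A reader
who also wants to admit the older data-driven prediction~\cite{WP20} should
raise its upper end to $48.7$.

Martin and Wells~\cite{MW2} introduced this ``super-conservative'' use of the
data in 2002, when the range was $-36.8$ to $89.9$. They found numerically
that a sizable part of the plane of lighter chargino mass and heavier smuon
mass is excluded, provided that the parameters are real, $M_1=M_2/2$ and
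$|\mu|>M_2$. Limits from parameter scans are reviewed in
ref.~\cite{Stockinger}, and the impact of the present data has been studied
in specific scenarios~\cite{Athron,Hamaguchi}. The five leading
mass-insertion diagrams have long been known~\cite{Moroi}. So has the fact
that the chargino diagram gives way to a bino diagram proportional to $\mu$
as the higgsinos become heavy~\cite{Endo,Kersten}.

To exclude a set of masses, however, one needs the {\it smallest} magnitude
that the sum of the diagrams can have when the other parameters vary. The
diagrams differ in sign, so this is not given by any one of them. We are not
aware of an analytic bound on this minimum, and in this letter we supply one.
Our assumptions at the weak scale are:
\begin{itemize}
\item $M_1$ and $M_2$ are positive, with any ratio. The parameter $\mu$ is
real and of either sign. (We allow it a phase later.)
\item The diagonal entries $L$ and $R$ of the smuon squared-mass matrix,
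$D$-terms included, lie between $m_-^2$ and $m_+^2$, with $m_->m_W$. This is
true whenever both smuon masses lie between $m_-$ and $m_+$. There is no
slepton flavor mixing.
\item $|\mu|\ge\mu_0$, where $\mu_0$ is any mass for which $\nu(\mu_0^2)\le1$,
with
\begin{equation}
\nu(\mu^2)\equiv\frac{m_W^2}{\mu^2}
\left(1+\frac{M_2}{M_1}+\frac{m_W^2}{\mu^2}\right)
\max\left(1,\frac{M_1^2}{M_2^2}\right).
\label{nu}
\end{equation}
This permits $\mu_0$ as low as $147\gev$ for $M_1=M_2/2$, and $125\gev$ for
$M_1=M_2$. There is no upper limit on $|\mu|$.
\end{itemize}
The quantity we bound is the coefficient $S$ in the one-loop result
\begin{equation}
a_\mu^{\rm susy}={\rm sign}(\mu)\,\frac{m_\mu^2}{16\pi^2}
\left[S\tan\beta+{\cal O}(\tan^0\beta)\right].
\label{Sdef}
\end{equation}
It is of first order in the muon Yukawa coupling, but we make no expansion in
$m_Z$ over superpartner masses.

To state the bound, introduce the weights and loop functions
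\begin{align}
w(t;\ell)&=\frac{2t\ell}{(t+\ell)^3}, &
h(y,\ell)&=\int_0^\infty\!\frac{w\,dt}{t+y}
=\frac{\ell^2-y^2+2y\ell\ln(y/\ell)}{(\ell-y)^3},
\label{h}\\
w_C(t;\ell)&=\frac{2\ell^2}{(t+\ell)^3}, &
k(y,\ell)&=\int_0^\infty\!\frac{w_C\,dt}{t+y}
=\frac{3\ell^2-4y\ell+y^2+2\ell^2\ln(y/\ell)}{(y-\ell)^3},
\label{k}
\end{align}
and $u=k-h/2$. Both weights integrate to one, and $h$ is symmetric in its
arguments. From the five masses $M_1$, $M_2$, $m_\pm$, $\mu_0$ we form
\begin{align}
u_0&=\min_\pm u(M_2^2,m_\pm^2),\qquad h_\pm=h(M_1^2,m_\pm^2),\qquad
\frac1\lambda=-\frac{\partial\ln h_+}{\partial m_+^2},\\
c&=c_0+\frac{2m_W^2c_0}{c_0+M_2^2},\qquad
c_0=\min\left\{0.353\,m_+^2,\ \frac{2}{3u(M_2^2,m_+^2)}-M_2^2\right\},\\
d&=\frac1{h_+}-M_1^2+2m_Z^2+\frac{m_Z^4}{\mu_0^2},\qquad
\eta(\mu^2)=\frac{1-h(\mu^2,m_-^2)/h_-}{\mu^2-M_1^2},\\
\kappa&=\max\left\{1,\,(\mu_0^2+c)\,\eta(\mu_0^2)\right\}
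+(\mu_0^2+c)\,\nu(\mu_0^2)/\lambda,
\end{align}
and then, with $g_1$ and $g_2$ the $U(1)_Y$ and $SU(2)_L$ couplings,
\begin{equation}
P_\pm=g_2^2M_2u_0+g_1^2M_1\left[\frac{h_+}{2}\,
\frac{\mu_0^2+c}{\mu_0^2+d}-\kappa h_\pm\right],
\qquad Q_\pm=\frac{g_1^2M_1h_\pm}{\lambda}.
\end{equation}
Our main result is that, for all parameters obeying the assumptions,
\begin{equation}
S\ \ge\ \min_\pm f_\pm(|\mu|),\qquad
f_\pm(\mu)=\mu\left[\frac{P_\pm}{\mu^2+c}+Q_\pm\right].
\label{main}
\end{equation}
The dependence on $\mu$ can then be removed:
\begin{equation}
S\ \ge\ F\equiv\min_\pm\left\{f_\pm(\mu_0),\
\sqrt{Q_\pm(4P_\pm-5cQ_\pm)}\right\}
\qquad\text{whenever }F>0 .
\label{floor}
\end{equation}
Here each square root is included only if
$P_\pm>Q_\pm\max(8c,\,\mu_0^2+3c)$. The square root is roughly twice the
geometric mean of the wino term, which falls as $1/\mu$, and the bino term,
which grows as $\mu$.

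We now prove eqs.~(\ref{main}) and (\ref{floor}). In the conventions of
ref.~\cite{MW1}, the one-loop terms that can be enhanced by $\tan\beta$ are
\begin{equation}
\frac{m_\mu}{16\pi^2}\bigg[
\sum_{i,m}m_{\chi^0_i}\re(n^L_{im}n^R_{im})\,
h(m^2_{\chi^0_i},m^2_{\tilde\mu_m})
+\sum_j m_{\chi^\pm_j}\re(c^L_jc^R_j)\,
k(m^2_{\chi^\pm_j},m^2_{\tilde\nu})\bigg],
\label{oneloop}
\end{equation}
where $c^L_j=-g_2V_{j1}$, $c^R_j=y_\mu U_{j2}$ and
\begin{equation}
n^L_{im}=\frac{g_2N_{i2}+g_1N_{i1}}{\sqrt2}X^*_{m1}-y_\mu N_{i3}X^*_{m2},
\qquad
n^R_{im}=\sqrt2g_1N_{i1}X_{m2}+y_\mu N_{i3}X_{m1}.
\end{equation}
The matrices $N$, $U$, $V$ and $X$ diagonalize the neutralino, chargino and
smuon masses. At large $\tan\beta$ we have
$y_\mu=g_2m_\mu\tan\beta/\sqrt2m_W$ and $m^2_{\tilde\nu}=L-m_W^2$, the
off-diagonal smuon entry is $-m_\mu\mu\tan\beta$, and
\begin{equation}
M_C=\begin{pmatrix}M_2&\sqrt2m_W\\0&\mu\end{pmatrix},\qquad
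M_N=\begin{pmatrix}M_1&0&0&s_Wm_Z\\0&M_2&0&-m_W\\0&0&0&-\mu\\
s_Wm_Z&-m_W&-\mu&0\end{pmatrix}.
\end{equation}

Sums over mass eigenstates can be written as functions of the mass
matrices~\cite{Dedes}. With the integrals (\ref{h}) and (\ref{k}), only
matrix inverses are needed. Let $p=\sqrt t$, $D_a=t+M_a^2$ and
$D_\mu=t+\mu^2$. For the charginos,
\begin{equation}
\sum_j\frac{m_{\chi_j^\pm}U_{j2}V_{j1}}{t+m_{\chi_j^\pm}^2}
=\left[M_C(t+M_C^TM_C)^{-1}\right]_{21}=-\frac{\sqrt2m_WM_2\mu}{\Pi},
\qquad \Pi=D_2D_\mu+2m_W^2t .
\end{equation}
For the neutralinos,
$\sum_im_{\chi^0_i}N_{ia}N_{ib}/(t+m_{\chi^0_i}^2)=\re{\cal G}_{ab}$ with
${\cal G}=(M_N+ip)^{-1}$. Put $\xi_1=s_W^2m_Z^2$, $\xi_2=m_W^2$, and
\begin{equation}
G_a=\frac1{M_a+ip},\qquad
z_a=\frac{ip\,\xi_aG_a}{D_\mu}=\epsilon_a\Big(1+\frac{iM_a}{p}\Big),\qquad
\epsilon_a=\frac{\xi_at}{D_aD_\mu},\qquad Z=1+z_1+z_2 .
\end{equation}
Solving the four linear equations for the first and third columns of
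${\cal G}$ gives
\begin{equation}
{\cal G}_{11}=G_1-\frac{G_1z_1}{Z},\quad
{\cal G}_{12}=\frac{g_1G_1z_2}{g_2Z},\quad
{\cal G}_{13}=\frac{s_Wm_Z\mu G_1}{D_\mu Z},\quad
{\cal G}_{23}=-\frac{m_W\mu G_2}{D_\mu Z}.
\end{equation}
The smuon sum is $w$ evaluated on the smuon squared-mass matrix. To first
order in $y_\mu$ its diagonal entries are $w(t;L)$ and $w(t;R)$. Its
off-diagonal entry is $m_\mu\mu\tan\beta\;\omega'(t)$, where
\begin{equation}
\omega(t)=\frac{t^2}{(t+L)(t+R)}\left[\frac1{t+L}+\frac1{t+R}\right],
\qquad \omega'=\frac{w(t;R)-w(t;L)}{L-R}.
\label{omega}
\end{equation}
Collecting terms, $S=|\mu|\,(I_C+I_L+I_R+I_{LR})$ with
\begin{align}
I_C&=g_2^2M_2\int dt\,\frac{w_C(t;L-m_W^2)}{\Pi}, &
I_L&=-\frac12\int dt\,\frac{w(t;L)}{D_\mu}\,
\re\frac{g_2^2G_2-g_1^2G_1}{Z},\nonumber\\
I_R&=-g_1^2\int dt\,\frac{w(t;R)}{D_\mu}\,\re\frac{G_1}{Z}, &
I_{LR}&=g_1^2\int dt\,\omega'\,
\re\Big[G_1+\frac{G_1(z_2-z_1)}{Z}\Big].
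\label{four}
\end{align}
Integrals run from $0$ to $\infty$ unless otherwise shown. As a check, for
$m_Z\to0$ and a common mass $M$ this gives the known value
$S=(5g_2^2+g_1^2)/12M^2$~\cite{MW1}.

First, we control the neutralino mixing. Since $\re Z=1+\epsilon_1+\epsilon_2$
and $|z_a|\le\xi_a/D_\mu$,
\begin{equation}
(1+2\epsilon_1)(1+2\epsilon_2)\le|Z|^2\le(1+m_Z^2/D_\mu)^2 .
\label{Z}
\end{equation}
Direct multiplication gives
\begin{equation}
\re(G_1Z^*)=\frac{M_1+\epsilon_2(M_1-M_2)}{D_1},\qquad
\re(G_2Z^*)=\frac{M_2+\epsilon_1(M_2-M_1)}{D_2}.
\end{equation}
Because $g_1^2\epsilon_2/D_1=g_2^2\epsilon_1/D_2$, the combination in $I_L$ is
\begin{equation}
\re\big[(g_2^2G_2-g_1^2G_1)Z^*\big]
=g_2^2\,\frac{M_2+2\epsilon_1(M_2-M_1)}{D_2}-\frac{g_1^2M_1}{D_1}.
\end{equation}
Now divide by $|Z|^2$, and use $M_a>0$, eq.~(\ref{Z}) and
$\Pi=D_2D_\mu(1+2\epsilon_2)$. This yields
\begin{equation}
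\re\frac{G_1}{Z}\le\frac{M_1}{D_1},\qquad
\frac1{D_\mu}\re\frac{g_2^2G_2-g_1^2G_1}{Z}\le
\frac{g_2^2M_2}{\Pi}-\frac{g_1^2M_1}{D_1\,(D_\mu+2m_Z^2+m_Z^4/\mu_0^2)} .
\label{mix}
\end{equation}
Thus mixing never strengthens the negative term $I_R$, and the negative wino
term in $I_L$ is limited by the same denominator as the chargino term.

For $I_{LR}$, let $Y=\re[G_1(z_2-z_1)/Z]$. With
$|z_a|^2=\epsilon_a\xi_a/D_\mu$ one finds
\begin{equation}
D_1|Z|^2\,Y=\epsilon_2\Big[M_1+M_2+2\epsilon_1M_2+\frac{M_1\xi_2}{D_\mu}\Big]
-\epsilon_1M_1\Big[2+2\epsilon_2+\frac{\xi_1}{D_\mu}\Big].
\end{equation}
Use $|Z|^2\ge1+2\epsilon_1$ on the positive term and
$|Z|^2\ge1+2\epsilon_2$ on the negative one. Then
\begin{equation}
-\frac\nu2\le-\frac{\xi_1}{\mu^2}\Big(2+\frac{\xi_1}{\mu^2}\Big)
\le\frac{D_1^2\,Y}{M_1t}\le
\frac{\xi_2}{\mu^2}\frac{D_1}{D_2}
\Big(1+\frac{M_2}{M_1}+\frac{\xi_2}{\mu^2}\Big)\le\nu .
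\end{equation}
The leftmost step uses $2\xi_1<\xi_2$ and
$(1+M_2/M_1)\max(1,M_1^2/M_2^2)\ge2$. Each of the two terms of $\omega$ in
eq.~(\ref{omega}) has a logarithmic derivative between $-1$ and $2$, so
$-\omega\le t\omega'\le2\omega$. Hence $\omega'Y\ge-\nu M_1\omega/D_1^2$.
After an integration by parts,
\begin{equation}
I_{LR}\ge(1-\nu)\,g_1^2M_1B,\qquad
B=\frac{h(M_1^2,R)-h(M_1^2,L)}{L-R}
=\int\frac{w(t;M_1^2)\,dt}{(t+L)(t+R)} ,
\label{ILR}
\end{equation}
where the last form follows from the symmetry of $h$.

Second, we bound $I_C+I_L$. The primitives of $w$ and $w_C$ are
$t^2/(t+\ell)^2$ and $1-\ell^2/(t+\ell)^2$, and both decrease with $\ell$.
The integral of either weight against a decreasing function therefore
decreases with $\ell$. We may thus replace $L-m_W^2$ by $L$ in $I_C$, and $L$
by $m_+^2$ in the $g_1^2$ term that eq.~(\ref{mix}) gives for $I_L$. In that
term the weight $w/D_1$ has total $h_+$ and mean $t$ equal to $1/h_+-M_1^2$,
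so Jensen's inequality gives
\begin{equation}
I_C+I_L\ \ge\ g_2^2M_2\int\frac{v\,dt}{D_2\,[\mu^2+\theta(t)]}
+\frac{g_1^2M_1h_+}{2(\mu^2+d)} .
\label{CL}
\end{equation}
Here $\theta(t)=t+2m_W^2t/D_2$ is increasing and concave, and
\begin{equation}
v=w_C-\frac w2=\frac{L(2L-t)}{(t+L)^3}
=\frac{d}{dt}\,\frac{t(t+4L)}{2(t+L)^2}.
\end{equation}
The primitive is positive, so $u\equiv u(M_2^2,L)=\int v\,dt/D_2$ is positive,
although $v$ changes sign at $t=2L$.

Let $\tilde u=\int_0^{2L}v\,dt/D_2\ge u$, and let $\bar t<2L$ be the mean of
$t$ on $[0,2L]$ with weight $v/D_2$. By Jensen's inequality, the range $t<2L$
contributes at least $\tilde u/[\mu^2+\theta(\bar t)]$ to the integral in
eq.~(\ref{CL}). The range $t>2L$ subtracts at most
$(\tilde u-u)/[\mu^2+\theta(\bar t)]$. So the integral is at least
$u/[\mu^2+\theta(\bar t)]$.

There are two bounds on $\bar t$. Dropping the decreasing factor $1/D_2$ from
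the weight gives $\bar t\le(2-\frac32\ln3)L<0.353L$. Also,
$\int_0^{2L}v\,dt=2/3$ implies $\bar t=2/(3\tilde u)-M_2^2$, and the
substitution $t=L\tau$ shows that $\tilde u$ decreases with $L$. Together
these give $\bar t\le c_0$, and so $\theta(\bar t)\le c$. The same
substitution gives
\begin{equation}
(2L+M_2^2)^2\,\frac{\partial u}{\partial L}
=-\int d\tau\,\frac{\tau(2-\tau)}{(1+\tau)^3}
\left(\frac{2L+M_2^2}{\tau L+M_2^2}\right)^2 .
\end{equation}
The squared ratio increases with $L$ for $\tau<2$ and decreases for $\tau>2$.
The right side therefore decreases with $L$, and $u$ takes its minimum at an
end of the allowed interval: $u\ge u_0$.

Finally, the mean $1/h_+-M_1^2$ increases with $M_1$ and equals $m_+^2$ at
$M_1=0$. Hence $d>c$, and $(\mu^2+c)/(\mu^2+d)$ increases with $\mu^2$. We
conclude that
\begin{equation}
I_C+I_L\ \ge\ \frac{1}{\mu^2+c}\left[g_2^2M_2u_0
+\frac{g_1^2M_1h_+}{2}\,\frac{\mu_0^2+c}{\mu_0^2+d}\right].
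\label{step2}
\end{equation}

Third, we bound $I_R+I_{LR}$. A light right-handed smuon makes both terms
large, so they must be treated together. Write $h_R=h(M_1^2,R)$, which lies
between $h_+$ and $h_-$. By eq.~(\ref{ILR}), $B/h_R$ is the mean of $1/(t+L)$
with weight $w(t;M_1^2)/(t+R)$. Raising $R$ multiplies this weight by an
increasing function of $t$, which lowers the mean of any decreasing function.
Raising $L$ lowers the mean too. Thus $B/h_R$ is at least its value at
$L=R=m_+^2$, which is $1/\lambda$.

By eq.~(\ref{mix}), $-I_R/(g_1^2M_1h_R)$ is at most the mean of $1/D_\mu$ with
weight $w(t;R)/D_1$. By the same argument this mean is largest at $R=m_-^2$,
where it equals $\eta(\mu^2)$. Since $\nu\le1$,
\begin{equation}
I_R+I_{LR}\ \ge\ g_1^2M_1h_R\left[\frac{1-\nu}{\lambda}-\eta\right].
\end{equation}
Now $d(1/\eta)/d\mu^2=\langle D_\mu^{-2}\rangle/\langle D_\mu^{-1}\rangle^2
\ge1$, so $1/\eta(\mu^2)\ge1/\eta(\mu_0^2)+\mu^2-\mu_0^2$. It follows that
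$(\mu^2+c)\eta$ does not exceed the larger of 1 and its value at $\mu_0$.
Since $(\mu^2+c)\nu$ decreases with $\mu^2$, we obtain
\begin{equation}
I_R+I_{LR}\ \ge\ g_1^2M_1h_R\left[\frac1\lambda-\frac{\kappa}{\mu^2+c}\right].
\label{step3}
\end{equation}
This is linear in $h_R$, so it is smallest at $h_+$ or $h_-$. Adding
eq.~(\ref{step2}) proves eq.~(\ref{main}).

It remains to minimize $f_\pm$, whose derivative is
$f'=Q-P(\mu^2-c)/(\mu^2+c)^2$. If $P<0$ and $f(\mu_0)>0$, then $f$ is a
product of two positive increasing factors. If
$0\le P\le Q\max(8c,\mu_0^2+3c)$, then $f'\ge0$, because
$(\mu^2+c)^2/(\mu^2-c)\ge\max(8c,\mu^2+3c)$ for $\mu^2>c$. In both cases the
minimum is at $\mu_0$. Otherwise it is at $\mu_0$ or at a stationary point.
At a stationary point, eliminating $P$ gives
\begin{equation}
f^2-Q(4P-5cQ)=c\,Q^2\left(\frac{\mu^2-3c}{\mu^2-c}\right)^2\ge0 .
\end{equation}
This completes the proof of eq.~(\ref{floor}).

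Comparing $F$ with experiment involves corrections that we estimate but do not
bound. Photonic logarithms reduce the one-loop result by 7 to
9\%~\cite{Degrassi}. The unenhanced terms in eq.~(\ref{Sdef}) are small at
large $\tan\beta$. For a common gaugino and smuon mass $M$, with $|\mu|\gg M$
and mixing neglected, their magnitude is
$|(g_2^2-5g_1^2)/24-g_1^2A_\mu/6M|/M^2$. This is at most about 2\% of
$F\tan\beta$ for $\tan\beta=30$ and $|A_\mu|<3M$. We allow for both effects
with a factor $0.9$. Corrections of higher order in $\tan\beta$ only rescale
the Yukawa coupling, replacing $\tan\beta$ by
$\teff=\tan\beta/|1+\Delta_\mu|$~\cite{Marchetti}, so we state our limits for
$\teff$. For degenerate masses
$\Delta_\mu\simeq-0.0018\tan\beta\,{\rm sign}(\mu)$, but it can be much larger
at very large $|\mu|$~\cite{Endo}. For $1+\Delta_\mu>0$ the contribution has
the sign of $\mu$, and
\begin{equation}
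|\delta_\mu^{\rm susy}|\ \ge\ 0.636\,\teff\;\frac{F}{\tev^{-2}} .
\label{limit}
\end{equation}
Other two-loop terms, such as logarithms of heavy sfermion
masses~\cite{Fargnoli}, can change the coefficient. A 10\% change moves the
limits on $\teff$ by 10\% and the mass limits by about 5\%.

Table~\ref{tab} shows the resulting exclusions. We take $g_2^2=0.42$,
$g_1^2=0.127$, $m_W=80.4\gev$ and $m_Z^2=m_W^2(1+g_1^2/g_2^2)$. Each row
covers all $|\mu|\ge\mu_0$ and all pairs of smuon masses between $m_-$ and
$m_+$. No scan is involved. For example, in the third row, in units of
$360\gev$, one has $u_0=0.5$, $h_+=0.579$, $h_-=2.241$, $\lambda=1.433$,
$c=0.358$, $d=1.611$ and $\kappa=1.329$. Then $(P_+,Q_+)=(0.1707,0.0257)$ and
$(P_-,Q_-)=(0.0305,0.0993)$. The candidates for $F$ are $f_+(\mu_0)=0.151$,
$f_-(\mu_0)=0.122$, and the square root $0.128$.

\begin{table}[t]
\centering
\small
\begin{tabular}{ccccc|cc|ccc}
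\hline
$M_1$&$M_2$&$m_-$&$m_+$&$\mu_0$&$F$&$S_*$ (at $|\mu|$)&
White Paper&hybrid&2002\\
\hline
100&200&95&300&200&1.29&1.70 (900)&34 / 44&22 / 27&34 / 83\\
180&360&95&250&360&1.65&1.88 (500)&27 / 34&17 / 21&31 / 75\\
180&360&95&360&360&0.939&1.08 (940)&47 / 60&30 / 36&54 / 131\\
300&600&95&300&600&0.877&1.03 (600)&50 / 64&32 / 39&56 / 138\\
\hline
380&400&200&400&200&0.729&0.80 (1200)&60 / 77&38 / 47&--\\
600&200&95&400&300&0.751&0.81 (1600)&58 / 74&37 / 45&--\\
\hline
\end{tabular}
\caption{Values of $\teff$ at or above those shown are excluded at five
standard deviations, for $\mu<0$\,/\,$\mu>0$. Masses are in GeV, and $F$ and
$S_*$ are in TeV$^{-2}$. The first four rows use the assumptions of
ref.~\cite{MW2}, and the last two lie outside them. The last column is not a
bound. It estimates the limit from the 2002 range by using $S_*$ in place of
$F$ in eq.~(\ref{limit}).}
\label{tab}
\end{table}

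To see how much the inequalities give away, the table also lists the
mass-insertion value of $S$ at one allowed point with $L=R=m_+^2$,
\begin{equation}
S_*=|\mu|\left[g_2^2M_2\,\frac{u(M_2^2,m_+^2)-u(\mu^2,m_+^2)}{\mu^2-M_2^2}
+Q_+-\frac{g_1^2M_1}{2}\,\frac{h_+-h(\mu^2,m_+^2)}{\mu^2-M_1^2}\right].
\end{equation}
Up to mixing corrections at that point, no lower bound can exceed $S_*$. Our
$F$ is within 7 to 15\% of it in five rows. The loss is 24\% in the first row,
where light charginos and a $95\gev$ smuon allow a strong cancellation.

The second row corresponds to an example in ref.~\cite{MW2}, where a chargino
mass of $360\gev$ and $\tan\beta=30$ required one smuon above $250\gev$ for
$\mu<0$. (We fix $M_2$, which is close to the lighter chargino mass at large
$|\mu|$.) Our estimate of 31 in the last column agrees with that result. The
third row shows that the hybrid range now requires one smuon above $360\gev$.
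For $\mu>0$, even the White Paper range lowers the excluded values of
$\tan\beta$ by about a factor of two in all four unified rows. For $\mu<0$ the
gain from that range is about 10\%, and there is none in the first row. These
numerical gains come from the new data. What eq.~(\ref{floor}) adds is a proof
that no choice of the remaining masses escapes them, together with its
validity outside the 2002 assumptions.

Whole ranges of masses can also be covered at once. Suppose $M_1=M_2=M$, both
smuon masses lie between $M/2$ and $M$, and $|\mu|\ge M/2$. At $M=300\gev$ the
smallest entry in eq.~(\ref{floor}) is $0.1132/M^2$. The proof remains valid
if $m_W$ and $m_Z$ are replaced by larger values in $c$, $d$ and $\nu$, since
this only weakens each step. Scaling then gives
\begin{equation}
S\ge0.113/M^2\qquad\text{for all }M\ge300\gev .
\end{equation}
For $\teff=50$ the White Paper range excludes $M$ from $300\gev$ up to about
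$360\gev$ ($320\gev$) for $\mu<0$ ($\mu>0$). The hybrid range extends this to
about $450\gev$ ($410\gev$).

We next ask which of the remaining assumptions can be relaxed. The gaugino
masses must have the same sign. If $M_1=-M$ and all other masses equal
$M\gg m_Z$, then $S=(5g_2^2-g_1^2)/12M^2$ is positive at $|\mu|=M$ and becomes
negative at large $|\mu|$, so it passes through zero. Some limit on the smuon
splitting is also needed, because $I_R$ alone survives as $L\to\infty$. When
the interval from $m_-$ to $m_+$ is too wide, $F$ is negative and we make no
claim.

The reality of $\mu$ can be dropped if the selectron masses lie in the same
interval. At leading order in $\tan\beta$, the phase $\phi$ of $\mu$ is removed
from $M_C$ and $M_N$ by rephasing the down-type higgsino, and it multiplies
the whole dipole amplitude. Thus $a_\mu^{\rm susy}$ is proportional to
$\cos\phi$. Applied to the electron, eq.~(\ref{floor}) bounds the
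corresponding one-loop electric dipole moment:
\begin{equation}
|d_e|\ \ge\ \frac{e\,m_e}{32\pi^2}\,F\tan\beta\,|\sin\phi| .
\end{equation}
For $F=0.7\tev^{-2}$ and $\tan\beta=30$ the right side is
$7\times10^{-25}|\sin\phi|\;e\,$cm. The limit
$|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{Roussy} then gives $|\sin\phi|<10^{-5}$.
Neglected terms could relax this number, but they would have to rival the
leading term to move $\cos\phi$ far from $\pm1$.

These exclusions complement collider searches because they do not depend on
how the superpartners decay. The LHC excludes sleptons up to about $700\gev$
when they decay to a much lighter stable neutralino~\cite{CMS}. For mass
splittings below $100\gev$, the dedicated ATLAS search reaches at most
$350\gev$ for smuons~\cite{ATLAS}. The fifth row of table~\ref{tab} includes a
$380\gev$ bino with a wino and both smuons at $400\gev$, beyond that reach.
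The hybrid range excludes this spectrum for $\teff\ge47$, for either sign of
$\mu$ and every $|\mu|\ge200\gev$. (We have not recast the LHC searches for
the other states in it.) Conversely, if a future collider finds the bino, the
wino and both smuons, eq.~(\ref{floor}) turns their masses into an upper limit
on $\teff$, with only a lower limit on the higgsino mass as further input.

In summary, the leading one-loop supersymmetric contribution to muon $g-2$ has
a minimum that can be bounded in closed form, with electroweakino mixing
included exactly. Making the higgsinos heavy does not evade it, and gaugino
mass unification is not needed. Any future improvement of the SM prediction
can be converted into stronger exclusions directly from eq.~(\ref{limit}).

\end{document}
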